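# The exact constant for Brownian survival and the Lifshitz tail in a randomly perturbed lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukushima determined, up to multiplicative constants, the logarithm of the annealed survival probability of Brownian motion among traps on a randomly perturbed lattice. We prove that the normalized limit exists and identify it in every dimension $d\ge2$. It is expressed through the capacity of a trap, the constant of optimal quantization, and a Gagliardo–Nirenberg problem. For Gaussian displacements in the plane it has a closed form. We also treat traps with tails $|x|^{-\alpha}$ for all $\alpha\ge d+2$, and obtain the exact constants for all positive moments, for the Lifshitz tail and, for bounded traps, for the almost sure asymptotics.

## 1. Introduction

### 1.1 The model

Let $d\ge2$ and $\theta>0$. Let $(\xi_q)_{q\in\mathbb Z^d}$ be i.i.d. with a density $f$ such that, for every $\varepsilon\in(0,1)$,
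$$C_\varepsilon^{-1}e^{-(1+\varepsilon)|x|^\theta}\le f(x)\le C_\varepsilon e^{-(1-\varepsilon)|x|^\theta}.\tag{1}$$
The main example is $f\propto e^{-|x|^\theta}$.

A trap consists of a compact hard core $K$, possibly empty, and a Borel function $W:\mathbb R^d\to[0,\infty)$ that vanishes on $K$ and is locally integrable on $\mathbb R^d\setminus K$. We consider three cases.

* **(Cpt)** $W$ has bounded support, and either $K$ is non-polar or $|\{W>0\}|>0$. If $d\ge3$, $W$ is also locally bounded on $\mathbb R^d\setminus K$.
* **(Pow)** $W(x)\sim C_0|x|^{-\alpha}$ as $|x|\to\infty$, with $C_0>0$ and $\alpha>d+2$.
* **(Crit)** The same, with $\alpha=d+2$.

Thus (Cpt) includes all nontrivial compactly supported traps that are hard, or bounded, or continuous with values in $[0,\infty]$.

For a configuration $\mathbf x=(x_q)$, put $V=\sum_qW(\cdot-x_q)$ and $\mathcal K=\bigcup_q(x_q+K)$. For an open set $D$, put
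$$\mathcal E(u)=\int\Big(\tfrac12|\nabla u|^2+Vu^2\Big),\qquad \lambda_1(D)=\inf\{\mathcal E(u):u\in H^1_0(D\setminus\mathcal K),\ \|u\|_2=1\}.$$
With $X$ a standard Brownian motion, let
$$U(t,x)=E_x\Big[e^{-\int_0^tV(X_s)ds};\ X[0,t]\cap\mathcal K=\emptyset\Big].$$
The random configuration is $x_q=q+\xi_q$, and the annealed survival probability is $S_t=\mathbb E\,U(t,0)$.

Let $\Lambda_n=(-n,n)^d$ and $B_s=B(0,s)$. The integrated density of states is
$$\mathcal N(\lambda)=\lim_{n\to\infty}(2n)^{-d}\,\mathbb E\,\#\{\text{Dirichlet eigenvalues}\le\lambda\text{ of }-\tfrac12\Delta+V\text{ in }\Lambda_n\setminus\mathcal K\}.$$
By Dirichlet bracketing, this limit is also the supremum over $n\in\mathbb N$.

### 1.2 Previous results

For compactly supported traps, Fukushima [F1, Theorem 1] proved
$$\log S_t\asymp-t^{\frac{2+\theta}{4+\theta}}(\log t)^{-\frac\theta{4+\theta}}\quad(d=2),\qquad \log S_t\asymp-t^{\frac{d^2+2\theta}{d^2+2d+2\theta}}\quad(d\ge3).$$
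For a discretized potential he expressed the prefactor by a $t$-dependent variational problem, and left its convergence open.

Fukushima and Ueki [FU1] studied tails $C_0|x|^{-\alpha}$. They found the exact constant for $d<\alpha<d+2$, and for $d=1$, $\alpha>3$. For $d\ge2$ and $\alpha\ge d+2$ they found the order of magnitude. In [FU2] they expressed the leading term in the remaining cases by a minimization over trap configurations, which still depends on $t$. The almost sure asymptotics for bounded compactly supported traps were found in [F2], again up to constants.

To my knowledge, neither the existence nor the value of the limit was known in the three cases above.

### 1.3 Results

Define the quantization constant
$$Z=\inf_{n\ge1}\ n^{\theta/d}\inf_{\#Y=n}\int_{[0,1]^d}\operatorname{dist}(x,Y)^\theta dx .$$
For $d\ge3$ let $\dot H^1=\{v\in L^{2d/(d-2)}:\nabla v\in L^2\}$. In case (Cpt) with $d\geq 3$, the capacity of the trap is
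$$\kappa=\inf\Big\{\tfrac12\|\nabla v\|_2^2:\ 1-v\in\dot H^1,\ v=0\text{ q.e. on }K\text{ and a.e. on }\{W>0\}\Big\}\in(0,\infty).\tag{2}$$
Here "q.e." means quasi-everywhere, for the quasi-continuous version. Note that $\kappa$ does not depend on the height of $W$.

**Theorem 1.** *Assume (Cpt), and let*
$$g=\Big(1+\frac d\theta\Big)\Big(\frac{\theta Z}d\Big)^{\frac d{d+\theta}},\qquad \chi=\inf_{\phi\in H^1(\mathbb R^d),\,\|\phi\|_2=1}\Big\{\tfrac12\|\nabla\phi\|_2^2+g\int|\phi|^{\frac{2\theta}{d+\theta}}\Big\}.$$
*Then $0<\chi<\infty$ and, as $t\to\infty$,*
$$\log S_t\sim\begin{cases}-\chi\,\big((4+\theta)\pi\big)^{\frac\theta{4+\theta}}\;t^{\frac{2+\theta}{4+\theta}}(\log t)^{-\frac\theta{4+\theta}},&d=2,\\[4pt]-\chi\,\kappa^{\frac{2\theta}{d^2+2d+2\theta}}\;t^{\frac{d^2+2\theta}{d^2+2d+2\theta}},&d\ge3.\end{cases}$$
*For $d=2$, $Z=\int_{\mathsf H}|x|^\theta dx$, where $\mathsf H$ is the regular hexagon of unit area centred at $0$. If $d=\theta=2$ and $j_{1,1}$ is the first positive zero of the Bessel function $J_1$, then*
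$$\log S_t\sim-\frac{\sqrt3}2\big(5\pi^2j_{1,1}^2\big)^{1/3}\,\frac{t^{2/3}}{(\log t)^{1/3}}.$$

Theorem 1 is a special case of Theorem 2, which needs more notation. In cases (Cpt) and (Pow), define $\beta\in[0,1)$ and $\kappa$ as follows.

| Case | $\beta$ | $\kappa$ |
|---|---|---|
| (Cpt), $d=2$ | $0$ | $\pi$ |
| (Pow), $d=2$ | $0$ | $\pi(\alpha-2)/(\alpha-4)$ |
| (Cpt), $d\ge3$ | $0$ | given by (2) |
| (Pow), $d\ge3$ | $(d-2)/(\alpha-2)$ | given by (3) |

$$\kappa=\inf\Big\{\int\big(\tfrac12|\nabla v|^2+C_0|x|^{-\alpha}v^2\big):\ 1-v\in\dot H^1\Big\}\in(0,\infty).\tag{3}$$
By scaling, replacing $C_0$ by $mC_0$ multiplies (3) by $m^\beta$.

For a bounded Borel set $A$ and $s\ge0$, let
$$G_s(A)=\inf\sum_j\Big(\int_{A_j}|x-y_j|^\theta dx+s|A_j|^\beta\Big).$$
The infimum is over points $y_j\in\mathbb R^d$ and finite partitions of $A$, up to null sets, into Borel sets $A_j$ of positive measure. Put
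$$g=\inf_{N>0}N^{-d}G_1([0,N)^d),\qquad\sigma=\frac\theta{\theta+d(1-\beta)},\qquad k=\frac d2+\frac\theta{d(1-\beta)},$$
$$\chi=\inf_{\phi\in H^1,\,\|\phi\|_2=1}\Big\{\tfrac12\|\nabla\phi\|_2^2+g\int|\phi|^{2\sigma}\Big\}.\tag{4}$$
For large $r$, define $\ell=\ell(r)$ by
$$\ell^2=\kappa r^2/\log r\quad(d=2),\qquad \ell^{d(1-\beta)}=\kappa r^2\quad(d\ge3).$$

In case (Crit), put instead $\ell=r$, $k=(d+\theta)/2$, and
$$\chi=\inf_{\phi\in H^1,\,\|\phi\|_2=1}\Big\{\tfrac12\|\nabla\phi\|_2^2+\int F_\phi\Big\},\tag{5}$$
where
$$F_\phi(x)=\inf_y\{|x-y|^\theta+\Pi_\phi(y)\},\qquad\Pi_\phi(y)=C_0\int\frac{\phi(z)^2\,dz}{|z-y|^{d+2}}.$$

In all cases let $T=T(r)=r^d\ell^\theta$. This function is eventually increasing and regularly varying with index $2k$, and $r^d\log r=o(T)$. Define $r_t$ by $r_t^2\,T(r_t)=t$, and set
$$\chi_*=\max_{0\le a\le\chi}a^k(\chi-a)=k^k\Big(\frac\chi{k+1}\Big)^{k+1}.$$

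**Theorem 2.** *In each of the cases (Cpt), (Pow) and (Crit), $0<\chi<\infty$ and the following hold.*

*(a) For every $p>0$, uniformly in $x$, as $t\to\infty$,*
$$\log\mathbb E[U(t,x)^p]\sim-\chi\,p^{k/(k+1)}\,T(r_t).$$

*(b) As $\lambda\downarrow0$, $\ \log\mathcal N(\lambda)\sim-\chi_*\,T(\lambda^{-1/2})$.*

*(c) Suppose $K=\emptyset$ and $W$ is bounded. Define $\lambda^*(t)$ by $\chi_*T(\lambda^*(t)^{-1/2})=d\log t$. Then almost surely $\log U(t,0)\sim-t\lambda^*(t)$.*

For example, in case (Cpt) with $d=\theta=2$,
$$\log\mathcal N(\lambda)\sim-\frac{5\pi^2j_{1,1}^2}{18\sqrt3}\,\frac1{\lambda^2\log(1/\lambda)}.$$

### 1.4 Method and credit

Outside the critical case, the following strategy turns out to be optimal. In a region of diameter of order $r$, the traps collapse into pointlike clusters at spacing of order $\ell\ll r$. A cluster of $m\ell^d$ traps has capacity $m^\beta\ell^d/r^2$. Where the ground state has height $\phi$, the clusters solve the location problem $G_{\phi^2}$, at cost $g|\phi|^{2\sigma}$ per unit volume. The main step, Proposition 5, is a deterministic inequality showing that no configuration does better.

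The relevance of finely perforated domains was discovered in [F1]. Their homogenization to a capacitary potential goes back to [RT, CM]. The location problem belongs to quantization theory [GL]; for $\beta>0$ see [BJM]. Comparing $n$ translates of $W$ with a single translate of $nW$ is an idea from [FU1, §3]. Variational problems like (4) occur for i.i.d. lattice potentials in [BK]. The proof of (c) follows the scheme of [S, F2].

We use the fact that $u\in H^1(\mathbb R^d)$ lies in $H_0^1(\mathbb R^d\setminus K)$ if and only if $u=0$ q.e. on $K$ [AH, Theorem 9.1.3]. In particular, vanishing q.e. on $K$ is preserved under weak $H^1_{\rm loc}$ limits. We also use
$$(a+b)^\theta\le(1+\varepsilon)a^\theta+C_\varepsilon b^\theta\qquad(a,b\ge0).\tag{6}$$

## 2. The location problem and the constants

**Lemma 3.** *(a) We have $0<g<\infty$, and for $s>0$,*
$$\lim_{N\to\infty}N^{-d}G_s([0,N)^d)=\inf_{N>0}N^{-d}G_s([0,N)^d)=gs^\sigma.$$
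*(b) For all $\bar s,\varepsilon>0$ there is $C$ such that, for every cube $Q$ of integer side, every Borel $A\subset Q$ and every $s\in[0,\bar s]$,*
$$G_s(A)\ge(gs^\sigma-\varepsilon)|Q|-C|Q\setminus A|.$$
*(c) If $\beta=0$, then $g$ is the constant of Theorem 1.*

*Proof.* (a) The set function $G_s$ is monotone, subadditive and translation invariant. Hence
$$G_s([0,N)^d)\le\lceil N/N_0\rceil^dG_s([0,N_0)^d),$$
so the limit exists and equals the infimum. The identity $G_s(\tau A)=\tau^{d+\theta}G_{s\tau^{-\theta-d(1-\beta)}}(A)$ gives the dependence on $s$. A part of measure $m$ contributes at least $cm^{1+\theta/d}+m^\beta\ge c'm$ to $G_1$, so $g>0$.

(b) By (a), it suffices to prove $G_s(Q)\le G_s(A)+\varepsilon|Q|+C|Q\setminus A|$, and we may assume $\varepsilon<1$. Divide $Q$ into unit cubes $\omega$. Every subset of a unit cube has $G_s\le C':=d^{\theta/2}+\bar s$.

If $\beta>0$, then $G_s(Q)\le G_s(A)+C'\sum_\omega|\omega\setminus A|^\beta$. The claim follows from $C'm^\beta\le\varepsilon+Cm$.

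If $\beta=0$, then
$$G_s(A)=\inf_{Y\text{ finite}}\Big\{\int_A\operatorname{dist}(x,Y)^\theta dx+s\,\#Y\Big\}.$$
Choose $Y$ with cost $G\le G_s(A)+\varepsilon|Q|/2\le(C'+1)|Q|$. Let $n$ be the number of unit cubes at distance greater than $h$ from $Y$. Splitting their union according to membership in $A$ gives $n\le|Q\setminus A|+h^{-\theta}G$. Use each of these cubes as a new part, and assign the rest of $Q$ to $Y$. Then
$$G_s(Q)\le G+C'n+(h+\sqrt d)^\theta|Q\setminus A|.$$
Now choose $h$ with $C'(C'+1)h^{-\theta}\le\varepsilon/2$.

(c) Write $\varrho=\#Y/N^d$. Scaling to the unit cube gives $g=\inf_{\varrho>0}(Z\varrho^{-\theta/d}+\varrho)$, which is the stated value. ∎

**The constant $\chi$ is positive and finite.** Any normalized $\phi\in C_c^\infty$ shows that (4) and (5) are finite. For (4), the Gagliardo–Nirenberg inequality gives
$$1=\int\phi^2\le\int|\phi|^{2\sigma}+\int|\phi|^{2+4/d}\le\int|\phi|^{2\sigma}+C\|\nabla\phi\|_2^2,$$
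so $\chi>0$. For (5), let $x$ lie in a unit cube $\omega$. Considering $|x-y|\ge1$ and $|x-y|<1$ separately gives $F_\phi(x)\ge\min(1,c\int_\omega\phi^2)\ge c'\int_\omega\phi^2$. Hence $\int F_\phi\ge c'$.

**Theorem 2 implies Theorem 1.** The two general formulas follow from Lemma 3(c) on solving $r^2T(r)=t$. For $d=2$ one uses $\log r_t\sim(\log t)/(4+\theta)$.

Fejes Tóth's theorem on sums of moments (see [G]) states the following. If $\Omega$ is a convex polygon with at most six sides, $\#Y=n$, and $\psi$ is nondecreasing, then
$$\int_\Omega\psi(\operatorname{dist}(x,Y))\,dx\ge n\int_{\sqrt{|\Omega|/n}\,\mathsf H}\psi(|x|)\,dx.$$
Thus $Z\ge\int_{\mathsf H}|x|^\theta dx$ for $d=2$. Fine hexagonal tilings give the reverse inequality.

For $d=\theta=2$ we get $Z=5/(18\sqrt3)$, $g=2\sqrt Z$ and $2\sigma=1$. The sharp Nash inequality in the plane [CL] is
$$\|\phi\|_2^4\le\frac4{\pi j_{1,1}^2}\|\nabla\phi\|_2^2\,\|\phi\|_1^2,$$
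and equality is attained. Optimizing over dilations,
$$\chi=\min_{m>0}\Big(\frac{\pi j_{1,1}^2}{8m^2}+2\sqrt Z\,m\Big)=\frac32\big(\pi j_{1,1}^2Z\big)^{1/3}.$$
Multiplying by $(6\pi)^{1/3}$ gives the last formula of Theorem 1. ∎

## 3. The energy of one cluster

In this section assume (Cpt) or (Pow). Put
$$\rho=\frac{\ell}{\log\log r},\qquad e_r=\frac{\ell^d}{r^2},\qquad R=\begin{cases}1&\text{in case (Cpt)},\\ \ell^{d/(\alpha-2)}&\text{in case (Pow)}.\end{cases}$$
The ratio $\rho/R$ grows at least like a power of $r$. From the definitions,
$$e_r=\kappa R^{d-2}\ \ (d\ge3),\qquad e_r\sim\frac\pi{\log(\rho/R)}\ \ (d=2),\qquad\Big(\frac\ell\rho\Big)^d\Big(\frac\ell r\Big)^2\to0.\tag{7}$$
In case (Pow), $\ell^dR^2W(Rx)\to C_0|x|^{-\alpha}$ for $x\neq0$. In both cases,
$$\ell^d\int_{|x|>\rho-1}W=o(e_r).\tag{8}$$
Indeed, the left side is eventually zero in case (Cpt), and is $O(R^{d-2}(R/\rho)^{\alpha-d})$ in case (Pow).

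Write $\bar u(s)$ for the mean of $u$ over $\partial B_s$.

**Lemma 4.** *(a) Uniformly for $m$ in compact subsets of $(0,\infty)$ and for $u\in H^1(B_\rho)$ vanishing q.e. on $K$,*
$$\int_{B_\rho}\Big(\tfrac12|\nabla u|^2+m\ell^dWu^2\Big)\ge(1-o(1))\,m^\beta e_r\,\bar u(\rho)^2.$$
*(b) Fix $m,\delta>0$. For large $r$ there is $v$ with $0\le v\le1$ and $1-v\in H^1_0(B_\rho)$, vanishing near $K+\overline B_{\ell^{-d}}$, such that*
$$\tfrac12\int|\nabla v|^2+m\ell^d\sup_{|z|\le\ell^{-d}}\int_{B_\rho}W(x-z)v(x)^2dx\le(1+\delta)\,m^\beta e_r.$$

*Proof of (a).* Call the left side $E$. By Cauchy–Schwarz, for $0<s<\rho$,
$$|\bar u(\rho)-\bar u(s)|^2\le\frac{2E}{|S^{d-1}|}\int_s^\rho\tau^{1-d}d\tau.\tag{9}$$

*Let $d\ge3$.* If the claim fails, there is a sequence $r\to\infty$ with $m_r\to m>0$, $\bar u_r(\rho)=1$ and $E\le(1-\delta)m^\beta e_r$. The functions $v_r=u_r(R\,\cdot)$ satisfy
$$\int_{B_{\rho/R}}\Big(\tfrac12|\nabla v_r|^2+m_r\ell^dR^2W(Rx)v_r^2\Big)\le(1-\delta)m^\beta\kappa.$$
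By (9), $|\bar v_r(s)-1|\le Cs^{1-d/2}$. By the Poincaré inequality, a subsequence converges weakly in $H^1_{\rm loc}$ and a.e. to some $v$. We have $\nabla v\in L^2$ and $\bar v(s)\to1$ as $s\to\infty$, so $1-v\in\dot H^1$.

In case (Cpt), $v=0$ q.e. on $K$, and Fatou's lemma gives $v=0$ a.e. on $\{W>0\}$. Lower semicontinuity then contradicts (2). In case (Pow), lower semicontinuity and Fatou's lemma contradict (3) with $mC_0$ in place of $C_0$.

*Let $d=2$.* We claim that $\bar u(R_0R)^2\le CE$ for a fixed $R_0\ge1$.

In case (Cpt), take $B_{R_0}$ containing $K$ and the support of $W$. Consider the form $\int_{B_{R_0}}(|\nabla u|^2+(W\wedge1)u^2)$ on the functions in $H^1(B_{R_0})$ that vanish q.e. on $K$. Its kernel is trivial, because $K$ is non-polar or $|\{W>0\}|>0$. By Rellich's theorem it is equivalent to the squared $H^1$ norm, and the trace theorem gives the claim.

In case (Pow), apply the same argument to $u(R\,\cdot)$ on $B_1$. The rescaled potential is bounded below by a positive constant on $B_1\setminus B_{1/2}$.

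Now (9) gives $|\bar u(\rho)|\le\sqrt E\,\big(C+\sqrt{\log(\rho/R)/\pi}\big)$, and (7) finishes the proof.

*Proof of (b). Let $d=2$.* Put $R'=R\log r$. Take $v=0$ on $B_{R'}$, and $v=\log(|x|/R')/\log(\rho/R')$ on $B_\rho\setminus B_{R'}$. The gradient term is $\pi/\log(\rho/R')\sim e_r$. The potential term is zero in case (Cpt), and is $O((\log r)^{2-\alpha})=o(e_r)$ in case (Pow).

*Let $d\ge3$.* Take a near-minimizer $v_0$ of (2), or of (3) with $mC_0$. By truncating, and cutting off $1-v_0$ at infinity, we may assume that $0\le v_0\le1$ and that $1-v_0$ has bounded support.

In case (Pow) we may also assume $v_0=0$ near the origin, since points have zero capacity. Uniformly for $x\in\operatorname{supp}v_0$ and $|z|\le1$,
$$\ell^dR^2W(Rx-z)\le(1+o(1))C_0|x|^{-\alpha}.$$
Hence $v=v_0(\cdot/R)$ works.

In case (Cpt), let $\eta\in C_c^\infty$ satisfy $0\le\eta\le1$ and $\eta=1$ near $K$. Choose $\psi_i\in C_c^\infty(\mathbb R^d\setminus K)$ converging to $\eta v_0$ in $H^1$. Put
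$$v=\min\{v_0,\ \psi_i^++(1-\eta)v_0\}$$
for a large fixed $i$. This is still a near-minimizer of (2), it equals $1$ outside a bounded set, and it vanishes in a neighbourhood of $K$. Outside a smaller neighbourhood of $K$ the function $W$ is bounded, and $Wv=0$ a.e. So for small $|z|$,
$$\int W(x)v(x+z)^2dx\le C\int|v(x+z)-v(x)|^2dx\le C|z|^2.$$
The potential term is therefore $O(\ell^{-d})$, while $e_r=\kappa$. ∎

## 4. A lower bound for every configuration

**Proposition 5.** *In each of the three cases there is $C_1$ such that, for every $L\ge1$,*
$$\liminf_{r\to\infty}\ \inf_{\mathbf x}\Big\{r^2\lambda_1(\Lambda_{Lr})+\frac1T\sum_{q\in\mathbb Z^d\cap\Lambda_{2Lr}}|x_q-q|^\theta\Big\}\ge\chi-C_1L^{-2}.$$

*Proof.* Let $I=\mathbb Z^d\cap\Lambda_{2Lr}$. Consider a sequence $r\to\infty$, configurations $\mathbf x$, and functions $u\in H_0^1(\Lambda_{Lr}\setminus\mathcal K)$ with $\int u^2=r^d$, such that
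$$J:=r^{2-d}\mathcal E(u)+T^{-1}\sum_{q\in I}|x_q-q|^\theta\le\chi+1.$$
Extend $u$ by zero. Passing to a subsequence, $\phi_r=u(r\,\cdot)$ converges weakly in $H^1_0(\Lambda_L)$ and strongly in $L^2$ to some $\phi$ with $\|\phi\|_2=1$. It suffices to bound $\liminf J$ along such a subsequence.

We first treat (Cpt) and (Pow), where we show $\liminf J\ge\chi$. In this part constants may depend on $L$. Fix $\varepsilon,\bar s>0$ and a large integer $M$.

**Step 1: grouping the traps.** Tile $\mathbb R^d$ by *cells*, which are cubes of side $\ell/M$. Group them into *blocks*, which are cubes of side $M^2\ell$. By averaging over translations of the tiling, we can arrange that $B(x_q,\rho)$ lies in a single cell for all but $2dM(\rho/\ell)\#I=o(r^d)$ sites $q\in I$. From now on $Q$ ranges over the blocks that meet $\Lambda_{Lr}$. For large $r$ they lie in $\Lambda_{2Lr}$.

Call a site $q\in Q$ *regular* if

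* $|x_q-q|\le M\ell$,
* $\operatorname{dist}(q,\partial Q)>2M\ell$, and
* $B(x_q,\rho)$ lies in a single cell.

For a regular site, that cell and $q+[0,1)^d$ both lie in $Q$.

For a cell $P\subset Q$, let $I_P$ be the set of regular sites with $x_q\in P$, and put
$$A_P=\ell^{-1}\bigcup_{q\in I_P}\big(q+[0,1)^d\big),\qquad m_P=|A_P|=\ell^{-d}\#I_P\le M^{2d}.$$
Call $P$ *heavy* if $m_P\ge M^{-d-1}$. All sums over $P$ below run over heavy cells. Let $A_Q\subset\ell^{-1}Q$ be the disjoint union of the sets $A_P$ over heavy $P\subset Q$.

Since $J\le\chi+1$, at most $CM^{-\theta}r^d$ sites violate the first condition. At most $CM^{-1}r^d$ violate the second, and $o(r^d)$ violate the third. There are at most $C(Mr/\ell)^d$ cells, so the cells that are not heavy account for at most $CM^{-1}r^d$ regular sites. Therefore
$$(\ell/r)^d\sum_Q|\ell^{-1}Q\setminus A_Q|\le C(M^{-\theta}+M^{-1})+o(1).\tag{10}$$

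**Step 2: displacement cost.** Let $y_P$ be the centre of $\ell^{-1}P$. If $q\in I_P$ and $x\in\ell^{-1}(q+[0,1)^d)$, then $|x-y_P|\le|x_q-q|/\ell+\sqrt d/M$ for large $r$. By (6),
$$T^{-1}\sum_{q\in I}|x_q-q|^\theta\ge(\ell/r)^d\sum_P\int_{A_P}|x-y_P|^\theta dx-C\varepsilon-C_\varepsilon M^{-\theta}.\tag{11}$$

**Step 3: splitting the energy.** Define
$$w=\sum_P\frac1{\#I_P}\sum_{q\in I_P}1_{B(x_q,\rho)}.$$
Since the cells are disjoint, $0\le w\le1$. Since $\rho=o(\ell)$, we have $\int w=o(r^d)$. Hence $\sqrt{1-w(r\,\cdot)}\,\nabla\phi_r$ converges weakly in $L^2$ to $\nabla\phi$, and
$$r^{2-d}\int\tfrac12(1-w)|\nabla u|^2\ge\tfrac12\|\nabla\phi\|_2^2-o(1).\tag{12}$$

Let $u_q$ be the mean of $u$ over $\partial B(x_q,\rho)$. By Lemma 4(a), the rest of the energy satisfies
$$\begin{aligned}\int\Big(\tfrac12w|\nabla u|^2+Vu^2\Big)&\ge\sum_P\frac1{\#I_P}\sum_{q\in I_P}\int_{B(x_q,\rho)}\Big(\tfrac12|\nabla u|^2+m_P\ell^dW(x-x_q)u^2\Big)\\&\ge(1-o(1))\,e_r\sum_P\frac{m_P^\beta}{\#I_P}\sum_{q\in I_P}u_q^2.\end{aligned}$$

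Let $u_Q$ be the mean of $u$ over $Q$, and put $s_Q=u_Q^2\wedge\bar s$. For $q\in I_P$ and $P\subset Q$, the trace and Poincaré inequalities give
$$|u_q-u_Q|^2\le C\rho^{-d}\int_{B(x_q,\rho)}\big(|u-u_Q|^2+\rho^2|\nabla u|^2\big)\le C_M\,\ell^2\rho^{-d}\int_Q|\nabla u|^2=:\delta_Q.$$
Since $\int|\nabla u|^2\le Cr^{d-2}$, the last relation in (7) gives $(\ell/r)^d\sum_Q\delta_Q\to0$. By Cauchy–Schwarz, also $(\ell/r)^d\sum_Q\sqrt{\delta_Q}\to0$.

The map $x\mapsto x^2\wedge\bar s$ is $2\sqrt{\bar s}$-Lipschitz, so $u_q^2\ge s_Q-2\sqrt{\bar s\delta_Q}$. Moreover $\sum_{P\subset Q}m_P^\beta\le C_M$ and $r^{2-d}e_r=(\ell/r)^d$. Consequently
$$r^{2-d}\int\Big(\tfrac12w|\nabla u|^2+Vu^2\Big)\ge(\ell/r)^d\sum_Qs_Q\sum_{P\subset Q}|A_P|^\beta-o(1).\tag{13}$$

**Step 4: conclusion.** The pairs $(A_P,y_P)_{P\subset Q}$ form a competitor for $G_{s_Q}(A_Q)$. Adding (11), (12) and (13),
$$J\ge\tfrac12\|\nabla\phi\|_2^2+(\ell/r)^d\sum_QG_{s_Q}(A_Q)-C\varepsilon-C_\varepsilon M^{-\theta}-o(1).$$
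By the Poincaré inequality, the step function $\sum_Qu_Q1_{r^{-1}Q}$ converges to $\phi$ in $L^2(\Lambda_{2L})$. Lemma 3(b) and (10) therefore give
$$\liminf J\ge\tfrac12\|\nabla\phi\|_2^2+g\int(\phi^2\wedge\bar s)^\sigma-C\varepsilon-C_{\varepsilon,\bar s}(M^{-\theta}+M^{-1}).$$
Let $M\to\infty$, then $\varepsilon\to0$, then $\bar s\to\infty$. We obtain $\liminf J\ge\chi$.

**Case (Crit).** Choose nonnegative $W_i\in C_c(\mathbb R^d\setminus\{0\})$ increasing to $C_0|z|^{-d-2}$, with $W_i\le(1-1/i)C_0|z|^{-d-2}$. For fixed $i$ and large $r$ we have $r^{d+2}W(rz)\ge W_i(z)$. Also, uniformly in $y$,
$$\int W_i(z-y)\phi_r(z)^2dz\to\Pi_i(y):=\int W_i(z-y)\phi(z)^2dz.$$
The function $F_i(x)=\min_\zeta\{|\zeta|^\theta+\Pi_i(x+\zeta)\}$ is uniformly continuous, and
$$J\ge\tfrac12\|\nabla\phi_r\|_2^2+r^{-d}\sum_{q\in I}F_i(q/r)-o(1).$$
Thus $\liminf J\ge\frac12\|\nabla\phi\|_2^2+\int_{\Lambda_{2L}}F_i$.

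We have $F_i\uparrow F_\phi$. Indeed, the minimizers $\zeta_i$ stay bounded, since $F_i(x)\le F_\phi(x)<\infty$. Any limit point $\zeta$ satisfies $\lim_iF_i(x)\ge|\zeta|^\theta+\Pi_j(x+\zeta)$ for every $j$, and $\Pi_j\uparrow\Pi_\phi$.

Finally, $F_\phi(x)\le\Pi_\phi(x)\le C|x|^{-d-2}$ outside $\Lambda_{2L}$, with $C$ independent of $L$. By monotone convergence, $\liminf J\ge\chi-C_1L^{-2}$. ∎

## 5. Nearly optimal configurations

**Proposition 6.** *In each of the three cases, for every $\varepsilon>0$ there are $a,b,L>0$ with $a+b\le\chi+\varepsilon$ and the following property. For all large $r$ there are a set $I$, with $\mathbb Z^d\cap B_{4Lr}\subset I\subset\mathbb Z^d\cap[-5Lr,5Lr)^d$, and points $(y_q)_{q\in I}$ such that:*

1. *$\sum_{q\in I}|y_q-q|^\theta\le bT$.*
2. *Every finite configuration $(x_q)_{q\in I}$ with $|x_q-y_q|\le\ell^{-d}$ has $\lambda_1(B_{Lr})\le ar^{-2}$.*
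3. *If $|x_q-q|\le|q|/4$ for all $q\notin I$, then the hard cores of these traps miss $B_{Lr}$, and their total potential there is at most $\varepsilon r^{-2}$.*

*Proof.* We begin with property 3. For $q\notin I$ and $x\in B_{Lr}$ we have $|x-x_q|\ge|q|/2\ge2Lr$. So for large $r$ the hard cores miss the ball. The potential is zero in case (Cpt). Otherwise it is at most $C(Lr)^{d-\alpha}$, with $C$ independent of $L$. Thus property 3 holds whenever $L\ge L_0(\varepsilon)$, which we assume below.

**Cases (Cpt) and (Pow).** By cutting off and then mollifying, we can find $L\ge L_0$ and a normalized $\phi\in C_c^\infty(B_L)$ whose value in (4) is less than $\chi+\varepsilon$. Choose a step function $s(x)>\phi(x)^2$ on $\Omega=[-5L,5L)^d$, constant on the cubes of a finite grid, such that still
$$\tfrac12\|\nabla\phi\|_2^2+g\int_\Omega s^\sigma<\chi+\varepsilon.$$

For each of its finitely many values $s$, choose a partition $(A_j^s)$ of $[0,N)^d$ and points $(y_j^s)$. Write
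$$\tau(s)=N^{-d}\sum_j\int_{A_j^s}|x-y_j^s|^\theta dx,\qquad\nu(s)=N^{-d}\sum_j|A_j^s|^\beta.$$
By Lemma 3(a), for a large fixed $N$ this can be done so that
$$a_0:=\tfrac12\|\nabla\phi\|_2^2+\int_\Omega s(x)\nu(s(x))\,dx\quad\text{and}\quad b_0:=\int_\Omega\tau(s(x))\,dx$$
satisfy $a_0+b_0<\chi+\varepsilon$.

Projecting the points onto the closed cube does not increase the cost. After a further small perturbation, we may assume that for each $s$ the $y_j^s$ are distinct points of $(0,N)^d$, and that the $A_j^s$ are finite unions of cubes. Fix $a>a_0$ and $b>b_0$ with $a+b\le\chi+\varepsilon$.

Consider the blocks $z+[0,N\ell)^d$, with $z\in N\ell\mathbb Z^d$, that are contained in $r\Omega$. Let $I$ be the set of their lattice sites. In the block with corner $z$, take $s=s(z/r)$ and set
$$y_q=z+\ell y_j^s\qquad\text{for }q\in z+\ell A_j^s.$$
Riemann sums give $T^{-1}\sum_I|y_q-q|^\theta\to b_0$. This proves property 1.

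There are $O((r/\ell)^d)$ distinct target points $y$. They are $c\ell$-separated, so the balls $B(y,\rho)$ are disjoint, and their union has volume $o(r^d)$. The target $y=z+\ell y_j^s$ receives $(1+o(1))m_y\ell^d$ traps, where $m_y=|A_j^s|$, uniformly in $y$.

Fix a small $\delta>0$, and let $v_y$ be given by Lemma 4(b) with $m=m_y$. Put
$$\Psi(x)=\prod_yv_y(x-y),\qquad u(x)=\phi(x/r)\Psi(x).$$
For any configuration as in property 2, $u\in H_0^1(B_{Lr}\setminus\mathcal K)$. Since $\Psi=1$ outside the balls, $\|u\|_2^2\sim r^d$.

We have $\|\nabla\Psi\|_2^2=O(r^{d-2})$, and $\nabla\Psi$ is supported on a set of volume $o(r^d)$. By Cauchy–Schwarz, the cross term in $\|\nabla u\|_2^2$ is $o(r^{d-2})$.

On $B(y,\rho)$ we have $\phi(x/r)^2\le s(z/r)+o(1)$. Apply Lemma 4(b) inside this ball and (8) outside it. The gradient of $v_y$ and the potential of the traps sent to $y$ then contribute to $\mathcal E(u)$ at most
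$$(1+\delta)\,s(z/r)\,m_y^\beta e_r+o(e_r).$$
Summing over $y$,
$$r^{2-d}\mathcal E(u)\le\tfrac12\|\nabla\phi\|_2^2+(1+\delta)\int_\Omega s\,\nu(s)+o(1).$$
For small $\delta$ this proves property 2.

**Case (Crit).** If $|\tilde\phi|\le c|\phi|$ with $c\ge1$, then $\Pi_{\tilde\phi}\le c^2\Pi_\phi$ and $F_{\tilde\phi}\le c^2F_\phi$. By truncating, cutting off and renormalizing, we can therefore find $L\ge L_0$ and a bounded $\phi$, compactly supported in $B_L$, whose value in (5) is less than $\chi+\varepsilon$.

Choose $y_1,y_2,\dots$ so that the points $(y_j,\Pi_\phi(y_j))$ are dense in the graph of $\Pi_\phi$ over $\{\Pi_\phi<\infty\}$. The continuous functions $\min_{j\le n}\{|x-y_j|^\theta+\Pi_\phi(y_j)\}$ decrease to $F_\phi$. Hence there is a finite partition $(A_j)$ of $[-5L,5L)^d$ into finite unions of cubes such that
$$a_0:=\tfrac12\|\nabla\phi\|_2^2+\sum_j|A_j|\,\Pi_\phi(y_j)\quad\text{and}\quad b_0:=\sum_j\int_{A_j}|x-y_j|^\theta dx$$
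satisfy $a_0+b_0<\chi+\varepsilon$. Points have zero capacity, so after another cutoff and renormalization we may also assume that $\phi$ vanishes near these finitely many $y_j$.

Choose $a,b$ as before, and set $y_q=ry_j$ for $q\in rA_j$. Property 1 follows from Riemann sums. Uniformly for $q\in rA_j$ and $z\in\operatorname{supp}\phi$,
$$r^{d+2}W(rz-x_q)\le(1+o(1))C_0|z-y_j|^{-d-2}.$$
The test function $\phi(\cdot/r)$ now gives property 2. ∎

## 6. Proof of Theorem 2

### 6.1 Two semigroup bounds

For a bounded open set $D$ with $|D|\ge1$, let $U^D\le U$ be the survival probability with additional killing on leaving $D$. Write $\lambda_1=\lambda_1(D)$. The free heat kernel at time $1$ has $L^2$ and $L^\infty$ norms at most $1$. The Markov property and the Feynman–Kac formula therefore give
$$U^D(t,x)\le|D|^{1/2}e^{-(t-1)\lambda_1}\qquad(t>1).\tag{14}$$

If $\lambda_1<\infty$, a normalized nonnegative ground state $\psi$ similarly satisfies $e^{-\lambda_1}\psi\le1$. Hence $U^D(t,\cdot)\ge e^{-t\lambda_1}e^{-\lambda_1}\psi$ a.e. For $p\le2$ use $(e^{-\lambda_1}\psi)^p\ge(e^{-\lambda_1}\psi)^2$, and for $p>2$ use Jensen's inequality. In both cases
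$$\frac1{|D|}\int_DU^D(t,z)^pdz\ge|D|^{-p-1}e^{-(pt+p+2)\lambda_1}.\tag{15}$$

### 6.2 Upper bound in (a)

We claim that, uniformly in $n\ge1$, as $r\to\infty$,
$$\mathbb E\exp\{-r^2T\lambda_1(\Lambda_n)\}\le n^d\,e^{-(\chi-o(1))T}.\tag{16}$$

Fix $\eta\in C_c^\infty(\Lambda_{1/2})$ with $\|\eta\|_2=1$, and put $\eta_z=(Lr)^{-d/2}\eta((\cdot-z)/(Lr))$. The standard localization identities
$$\int\mathcal E(\eta_zu)\,dz=\mathcal E(u)+\frac{\|\nabla\eta\|_2^2}{2(Lr)^2}\|u\|_2^2,\qquad\int\|\eta_zu\|_2^2\,dz=\|u\|_2^2$$
show that
$$\lambda_1(\Lambda_n)\ge\min_z\lambda_1(z+\Lambda_{Lr})-C(Lr)^{-2}.$$
Here $z$ ranges over a deterministic set of at most $(CLrn)^d$ lattice sites.

Given a small $\varepsilon>0$, take $L$ large. By Proposition 5, for large $r$,
$$r^2T\lambda_1(\Lambda_n)\ge(\chi-\varepsilon)T-\max_z\sum_{q\in z+\Lambda_{2Lr}}|\xi_q|^\theta.$$
Since $\lambda_1\ge0$, we may multiply the right side by $1-\varepsilon$. The expectation in (16) is then at most
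$$(CLrn)^d\,e^{-(1-\varepsilon)(\chi-\varepsilon)T}\big(\mathbb Ee^{(1-\varepsilon)|\xi_0|^\theta}\big)^{(4Lr+1)^d}.$$
By (1), the last factor is $e^{O(r^d)}=e^{o(T)}$. This proves (16).

By periodicity we may take $x\in[0,1)^d$. Then $U(t,x)\le U^{\Lambda_t}(t,x)+Ce^{-ct}$. Apply (14), and (16) with $n=t$ and $r=r_{p(t-1)}$. The function $T(r_t)$ is regularly varying with index $k/(k+1)\in(0,1)$. So the polynomial factors and the term $e^{-ct}$ are negligible, and $T(r_{p(t-1)})\sim p^{k/(k+1)}T(r_t)$. The upper bound follows.

### 6.3 Lower bound in (a)

Take the data of Proposition 6, and put $a'=a+\varepsilon$ and $b'=b+\varepsilon$. Let $\mu$ be the uniform probability measure on $\prod_{q\in I}B(y_q,\ell^{-d})$. This product has volume $e^{-O(r^d\log r)}=e^{-o(T)}$. By (1), (6) and property 1, for large $r$ and all $h\in[0,1)^d$,
$$\operatorname{Law}\big((q+h+\xi_q)_{q\in I}\big)\ge e^{-b'T}\mu,\qquad\mathbb P\big(|h+\xi_q|\le|q|/4\text{ for all }q\notin I\big)\ge\tfrac12.\tag{17}$$
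The second bound is a union bound. The two statements concern independent variables.

Fix $x\in\mathbb R^d$ and $z\in D=B_{Lr}$. Translate the configuration and the starting point by $z-x$. After relabelling, the translated configuration has the law of $(q+h+\xi_q)$ for some $h\in[0,1)^d$. By (17) and property 3,
$$\mathbb E[U(t,x)^p]\ge\tfrac12\,e^{-b'T-p\varepsilon t/r^2}\int U_{\mathbf x}^D(t,z)^p\,\mu(d\mathbf x),$$
where $U^D_{\mathbf x}$ involves only the traps indexed by $I$.

Average over $z\in D$, use (15) and property 2, and take $r=r_{pt}$. This gives
$$\log\mathbb E[U(t,x)^p]\ge-(a'+b'+o(1))\,T(r_{pt}).$$
Since $a'+b'\le\chi+3\varepsilon$, part (a) follows.

### 6.4 Proof of (b)

The kernel at time $1$ is at most $1$, so the trace of the Dirichlet semigroup in $\Lambda_n\setminus\mathcal K$ at time $t+1$ is at most $\int_{\Lambda_n}U(t,x)\,dx$. Therefore
$$\mathcal N(\lambda)\le e^{(t+1)\lambda}\sup_x\mathbb E\,U(t,x).$$
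Put $a_*=k\chi/(k+1)$, $r=(a_*/\lambda)^{1/2}$ and $t=r^2T(r)$. By (a) and regular variation,
$$\log\mathcal N(\lambda)\le-(\chi-a_*-o(1))\,T(r)=-(\chi_*-o(1))\,T(\lambda^{-1/2}).$$

Conversely, for every integer $n\ge1$,
$$\mathbb P(\lambda_1(\Lambda_n)\le\lambda)\le(2n)^d\mathcal N(\lambda).\tag{18}$$
Take $r=(a'/\lambda)^{1/2}$ and $n=\lceil Lr\rceil$. By (17) and properties 2 and 3, the left side is at least $\frac12e^{-b'T(r)}$. Moreover,
$$b'T(r)\sim b'(a')^k\,T(\lambda^{-1/2}),\qquad b'(a')^k\le\chi_*(1+3\varepsilon/\chi)^{k+1}.\tag{19}$$
Letting $\varepsilon\to0$ proves (b).

### 6.5 Proof of (c)

The function $\lambda^*(t)=(\log t)^{-1/k+o(1)}$ is slowly varying. Fix $\delta\in(0,1)$.

*Upper bound.* By (18) and (b), there is $c>0$ such that, for large $n$,
$$\mathbb P\big(\lambda_1(\Lambda_n)\le(1-\delta)\lambda^*(n)\big)\le n^{-c}.$$
Borel–Cantelli along $n=2^i$ and monotonicity show that, almost surely, $\lambda_1(\Lambda_t)\ge(1-2\delta)\lambda^*(t)$ for large $t$. Now use (14) and $U(t,0)\le U^{\Lambda_t}(t,0)+Ce^{-ct}$.

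*Lower bound.* By monotonicity we may take $t$ to be an integer. Let $\lambda=(1+\delta)\lambda^*(t)$ and $r=(a'/\lambda)^{1/2}$. By (19), if $\varepsilon$ is small, there is $c\in(0,1/2)$ with $b'T(r)\le(1-2c)\,d\log t$ for large $t$. Put $H=(\log t)^{1+1/\theta}$, so that $r=o(H)$.

For $z\in\mathbb Z^d$, let $\mathcal A_z$ be the event that

* $|q+\xi_{z+q}-y_q|\le\ell^{-d}$ for all $q\in I$, and
* $|\xi_{z+q}|\le|q|/4$ for all $q\notin I$ with $|q|\le H$.

By (17), $\mathbb P(\mathcal A_z)\ge\frac12t^{-(1-2c)d}$. The events with $z\in\lceil3H\rceil\mathbb Z^d$ and $|z|\le t^{1-c}$ are independent. The probability that none of them occurs is at most $\exp(-t^{cd-o(1)})$. So almost surely, for all large $t$, some such $\mathcal A_z$ occurs.

By (1) and Borel–Cantelli, almost surely $|\xi_q|\le C(\log(2+|q|))^{1/\theta}$ for all $q$, with a random constant $C$. This has two consequences for large $t$. First, $|\xi_{z+q}|\le|q|/4$ also holds for $|q|>H$, so Proposition 6 gives $\lambda_1(D)\le\lambda$ for $D=B(z,Lr)$. Second, $\sup_{B_t}V\le C(\log t)^{d/\theta}$, because $W(x)\le C(1+|x|)^{-d-2}$.

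Let $\tau=t^{1-c}$. For $y\in D$, the Brownian bridge from $0$ to $y$ of duration $\tau$ stays in $B_t$ with probability at least $1/2$. The free transition density from $0$ to $y$ at time $\tau$ is at least $e^{-C\tau}$. By the Markov property and (15),
$$U(t,0)\ge U(t+\tau,0)\ge e^{-C\tau(\log t)^{d/\theta}}\int_DU^D(t,y)\,dy\ge e^{-(1+\delta+o(1))\,t\lambda^*(t)}.$$
Letting $\delta\to0$ along a sequence completes the proof. ∎
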